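\documentclass[12pt]{article}
\usepackage{amsfonts, amsmath, amssymb, amsthm, hyperref, enumitem, mathrsfs}

\title{\scshape A short proof of the sharp commutator inequality for operator monotone functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{prop}{Proposition}[section]
\newtheorem{corollary}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathscr{J}}
\renewcommand{\H}{{\mathcal H}}
\newcommand{\vertiii}[1]{{\left\vert\kern-0.25ex\left\vert\kern-0.25ex\left\vert #1
    \right\vert\kern-0.25ex\right\vert\kern-0.25ex\right\vert}}

\begin{document}
\maketitle

\begin{abstract}
Let $f\geq 0$ be operator monotone on $[0,\infty)$ and let $\vertiii{-}$ be a unitarily-invariant norm. We show that
\[\vertiii{f(A)X-Xf(B)}\leq f(\vertiii{AX-XB})\]
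whenever $A,B\geq0$ and $\vertiii{X}\leq 1$. Herrera obtained this inequality with an extra factor $1.01975$ by a computer-assisted argument and conjectured that the factor can be removed. Our proof needs no numerical computation. We differentiate the norm of the commutator along the flow $A(1+tA)^{-1}$ and bound the derivative using one explicit function. The case $f(x)=x^{1/2}$ proves a conjecture of Pedersen.
\end{abstract}

\section{Introduction}

Let $\H$ be a complex Hilbert space and let $B(\H)$ be its algebra of bounded operators, with operator norm $\|-\|$. Throughout, $\vertiii{-}$ is a complete norm on a two-sided ideal $\J\subset B(\H)$ that satisfies
\begin{equation}\label{ideal}
\vertiii{SYT}\leq \|S\|\,\vertiii{Y}\,\|T\|,\qquad S,T\in B(\H),\ Y\in\J,
\end{equation}
and we call such a norm unitarily-invariant. For $\J=M_n(\C)$ this is equivalent to the usual definition (\cite{Bhatia}, Section IV.2). The operator norm on $\J=B(\H)$ and the Schatten norms are examples in any dimension. Scalars are identified with multiples of the identity.

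Let $f\geq 0$ be operator monotone on $[0,\infty)$ and let $A,B\geq 0$. Kittaneh and Kosaki \cite{KK} showed that $\|f(A)-f(B)\|\leq f(\|A-B\|)$, and Ando \cite{Ando} found a version of this for all unitarily-invariant norms of matrices. We are concerned with the corresponding inequality for generalized commutators:
\begin{equation}\label{C ineq}
\vertiii{f(A)X-Xf(B)}\leq C\,\vertiii{X}\,f\left(\frac{\vertiii{AX-XB}}{\vertiii{X}}\right).
\end{equation}

We first recall what is known for the operator norm. For $f(x)=x^{1/2}$, Olsen and Pedersen \cite{OP} obtained $C=\sqrt2$ and Boyadzhiev \cite{Boyadzhiev} obtained $C=4/\pi$. Pedersen \cite{Pedersen} obtained $C=5/4$ for all the powers $x^r$, $0<r<1$, and conjectured that $C=1$ for the square root. Loring and Vides \cite{LV} confirmed this for contractions $A=B$ and $X$ with $\|AX-XA\|\geq1/4$. Bhatia and Kittaneh \cite{BK} reached $C=5/4$ for every $f$.

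The closest work to ours is that of Herrera \cite{Herrera}, which also gives a fuller history, including the case of the Hilbert-Schmidt norm, where $C=1$ was known.

\begin{thm}[\cite{Herrera}]\label{Herrera thm}
Inequality (\ref{C ineq}) holds with a constant $C<1.01975$ for every unitarily-invariant norm on $M_n(\C)$, and for the operator norm on any Hilbert space.
\end{thm}

Herrera reduces to $f(x)=x/(x+1)$ and approximates this function by antiderivatives of Gaussians. The parameters are optimized numerically for several thousand values of $\vertiii{AX-XB}$, and the remaining values are covered by interpolation and endpoint estimates. He conjectures that $C=1$ is admissible. We are not aware of another proof of Theorem \ref{Herrera thm} or of an earlier improvement of its constant.

\vspace{0.1in}

In Section \ref{OMF}, we state Loewner's theorem. It is the only result we use beyond basic real and functional analysis.

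In Section \ref{Bounds}, we prove two elementary consequences of (\ref{ideal}).

In Section \ref{Reductions}, we reduce (\ref{C ineq}) to a single inequality that involves neither $f$ nor any parameter. The passage from $f$ to the functions $x/(1+tx)$ is standard and is also used in \cite{Boyadzhiev} and \cite{Herrera}. What removes the optimization is that these functions are the flow of the equation $\dot x=-x^2$, so that only an infinitesimal estimate is needed.

In Section \ref{Proof}, we prove that estimate and so obtain our main theorem, which contains Theorem \ref{Herrera thm}.

\begin{thm}\label{Main}
Let $A,B\in B(\H)$ with $A,B\geq0$, and let $0\neq X\in\J$. If $f$ is a non-negative matrix monotone function on $[0,\infty)$, then
\begin{equation}\label{main ineq}
\vertiii{f(A)X-Xf(B)}\leq \vertiii{X}\,f\left(\frac{\vertiii{AX-XB}}{\vertiii{X}}\right).
\end{equation}
\end{thm}

In Section \ref{Special}, we note that the constant $1$ is optimal and discuss the square root.

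\section{Operator Monotone Functions}\label{OMF}

A real function $f$ on $[0,\infty)$ is matrix monotone if $0\leq A\leq B$ implies $f(A)\leq f(B)$ for matrices of every size. Every operator monotone function is matrix monotone. We use Loewner's theorem in the following form; see \cite{Simon}, or \cite{KuboAndo} with $t$ replaced by $1/t$.

\begin{thm}[Loewner]\label{Loewner}
If $f\geq0$ is matrix monotone on $[0,\infty)$, then there is a finite positive Borel measure $\mu$ on $[0,\infty)$ such that
\begin{equation}\label{rep}
f(x)=f(0+)+\int_{[0,\infty)}\frac{(1+t)x}{1+tx}\,d\mu(t),\qquad x>0.
\end{equation}
\end{thm}

We do not assume that $f$ is continuous at $0$. Its jump $f(0+)-f(0)$ is non-negative by monotonicity.

\section{Commutator Bounds}\label{Bounds}

We say that a real-linear map $\varphi:\J\to\R$ is a \emph{norming functional} for $Z\in\J$ if
\[\varphi(Z)=\vertiii{Z}\qquad\text{and}\qquad |\varphi(Y)|\leq\vertiii{Y}\ \text{ for all } Y\in\J.\]
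Every $Z$ has one, by the Hahn-Banach theorem. The first lemma is a standard kind of positivity argument from the theory of dissipative operators on Banach spaces \cite{LP}.

\begin{lemma}\label{positivity}
Let $\varphi$ be a norming functional for $Z$, and let $P,Q\in B(\H)$ be self-adjoint. Then
\begin{equation}\label{square}
\varphi(P^2Z+2PZQ+ZQ^2)\geq0.
\end{equation}
In particular, $\varphi(SZ)\geq 0$ and $\varphi(ZS)\geq0$ for every $S\geq0$.
\end{lemma}
\begin{proof}
By (\ref{ideal}), the function $s\mapsto\varphi(e^{isP}Ze^{isQ})$ is smooth on $\R$ and is at most $\vertiii{Z}$, which is its value at $s=0$. Its second derivative at $0$ is therefore non-positive, and this is (\ref{square}). For the last statement take $(P,Q)=(S^{1/2},0)$ and $(P,Q)=(0,S^{1/2})$.
\end{proof}

The second lemma bounds a weighted commutator by the norm of $X$ alone.

\begin{lemma}\label{weighted}
Let $k>0$ and let $g$ be a continuous real function on $[0,\infty)$ with
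\begin{equation}\label{g upper}
g(x)^2\left(x^2+k^2(1-x)^2\right)\leq1,\qquad x\geq0.
\end{equation}
Then for $A,B\geq0$ and $X\in\J$,
\[k\,\vertiii{g(A)(AX-XB)g(B)}\leq\vertiii{X}.\]
\end{lemma}
\begin{proof}
Put $w(x)=g(x)\left(k(1-x)+ix\right)$. By (\ref{g upper}), $w(A)$ and $w(B)$ are contractions. Also,
\begin{align*}
w(A)Xw(B)^\ast-w(A)^\ast Xw(B)&=2ik\,g(A)\big(AX(1-B)-(1-A)XB\big)g(B)\\
&=2ik\,g(A)(AX-XB)g(B).
\end{align*}
By (\ref{ideal}), the left-hand side has norm at most $2\vertiii{X}$.
\end{proof}

\section{Reductions}\label{Reductions}

In this section we deduce Theorem \ref{Main} from the following statement, which is proved in Section \ref{Proof}.

\begin{prop}\label{key}
Let $A,B\geq0$ and $\vertiii{X}=1$. Suppose that $Z=AX-XB$ is non-zero and that $\varphi$ is a norming functional for $Z$. Then
\begin{equation}\label{key ineq}
\varphi(AZ+ZB)\geq\vertiii{Z}^2.
\end{equation}
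\end{prop}

Both sides of (\ref{main ineq}) are homogeneous in $X$, so we assume that $\vertiii{X}=1$. Put $Z=AX-XB$ and $c=\vertiii{Z}$. If $c=0$, then $X$ intertwines all bounded Borel functions of $A$ and $B$ and there is nothing to prove. So we assume that $c>0$. For $t\geq0$, define
\[A_t=A(1+tA)^{-1},\qquad B_t=B(1+tB)^{-1},\qquad Z_t=A_tX-XB_t.\]

\begin{lemma}\label{flow}
For every $t\geq0$, we have $\displaystyle\vertiii{Z_t}\leq\frac{c}{1+tc}$.
\end{lemma}
\begin{proof}
Since $\frac{d}{dt}A_t=-A_t^2$ and $\frac{d}{dt}B_t=-B_t^2$, the path $Z_t$ is continuously differentiable in $\J$, with
\[Z_t'=-(A_t^2X-XB_t^2)=-(A_tZ_t+Z_tB_t).\]
Moreover $Z_t=(1+tA)^{-1}Z(1+tB)^{-1}\neq0$. Thus $y(t)=\vertiii{Z_t}$ is positive and locally Lipschitz, and so is $1/y$.

We differentiate the norm in the usual way (compare \cite{Kato}). Let $t>0$ be a point where $y$ is differentiable, and let $\varphi$ be a norming functional for $Z_t$. The function $s\mapsto y(s)-\varphi(Z_s)$ is non-negative and vanishes at $s=t$, so its derivative there is zero. Proposition \ref{key}, applied to $A_t,B_t\geq0$, now gives
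\[y'(t)=\varphi(Z_t')=-\varphi(A_tZ_t+Z_tB_t)\leq-y(t)^2.\]
Hence $(1/y)'\geq1$ almost everywhere. Integrating, $1/y(t)\geq 1/c+t$.
\end{proof}

Now let $f$ be as in Theorem \ref{Main}, and let $E,F$ be the spectral projections of $A,B$ for $(0,\infty)$. By (\ref{rep}),
\[f(A)=f(0)+\big(f(0+)-f(0)\big)E+\int_{[0,\infty)}(1+t)A_t\,d\mu(t),\]
and likewise for $B$. The integrand is norm continuous and bounded by $\max(1,\|A\|)$, so the integral converges in $B(\H)$. Left and right multiplication by $X$ are bounded maps from $B(\H)$ to $\J$, so they commute with the integral. Also $\vertiii{EX-XF}\leq1$, because $EX-XF=(E-\frac12)X-X(F-\frac12)$. Therefore, by Lemma \ref{flow},
\begin{align*}
\vertiii{f(A)X-Xf(B)}&\leq f(0+)-f(0)+\int_{[0,\infty)}(1+t)\vertiii{Z_t}\,d\mu(t)\\
&\leq f(0+)-f(0)+\int_{[0,\infty)}\frac{(1+t)c}{1+tc}\,d\mu(t)\\
&=f(c)-f(0)\leq f(c).
\end{align*}
This is (\ref{main ineq}).

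\section{Proof of Main Theorem}\label{Proof}

It remains to prove Proposition \ref{key}. Set
\[k=\sqrt2-1,\qquad b=2+\sqrt2,\qquad g(x)=1-x+\sqrt{1+(1-x)^2}.\]
The constants satisfy $1/k=1+\sqrt2$, $kb=1+k$ and $kb^2=2k+4$.

\begin{lemma}\label{scalar}
The function $g$ satisfies (\ref{g upper}), and
\begin{equation}\label{g lower}
k\,(b-g(x))^2\leq 2x+k,\qquad x\geq0.
\end{equation}
\end{lemma}
\begin{proof}
Fix $x\geq0$ and write $g=g(x)$. The function $u+\sqrt{1+u^2}$ is positive and increasing, and its reciprocal is $\sqrt{1+u^2}-u$. Taking $u=1-x\leq1$, we get
\[0<g\leq 1+\sqrt2=\frac1k,\qquad 2x=2-g+\frac1g.\]
It follows that $gx=1-\frac12(g-1)^2$ and $g\cdot(1-x)=\frac12(g-1)(g+1)$. So
\[g^2\left(x^2+k^2(1-x)^2\right)=1-\frac{(g-1)^2}{4}\Big(4-(g-1)^2-k^2(g+1)^2\Big).\]
This is at most $1$, since $|g-1|\leq\sqrt2$ and $0<k(g+1)\leq1+k=\sqrt2$. Next,
\[2x+k-k(b-g)^2=\frac1g-(2+k)+(1+2k)g-kg^2=\frac{(g-1)^2(1-kg)}{g}\geq0.\qedhere\]
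\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Multiplying $A$ and $B$ by $\lambda>0$ multiplies both sides of (\ref{key ineq}) by $\lambda^2$, and $\varphi$ is still a norming functional for $\lambda Z$. So we may assume that $\varphi(Z)=\vertiii{Z}=1$.

Take $P=g(A)-b/2$ and $Q=g(B)-b/2$. Expanding both sides shows that
\[P^2Z+2PZQ+ZQ^2=2g(A)Zg(B)+(b-g(A))^2Z+Z(b-g(B))^2-b^2Z.\]
We multiply by $k$ and apply $\varphi$. The left-hand side is non-negative by (\ref{square}). On the right-hand side, Lemma \ref{weighted} gives $k\varphi(g(A)Zg(B))\leq\vertiii{X}=1$. By (\ref{g lower}) and the last statement of Lemma \ref{positivity}, we may replace $k(b-g(A))^2$ and $k(b-g(B))^2$ by the larger operators $2A+k$ and $2B+k$. Thus
\[0\leq 2+\varphi\big((2A+k)Z\big)+\varphi\big(Z(2B+k)\big)-kb^2=2\varphi(AZ+ZB)-2,\]
where we used $kb^2=2k+4$. So $\varphi(AZ+ZB)\geq1$, as required.
\end{proof}

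By Section \ref{Reductions}, this completes the proof of Theorem \ref{Main}.

\begin{remark}
The constants can be found from the scalar case $(A,B,X)=(1,0,1)$ and its mirror image $(0,1,1)$, in which (\ref{key ineq}) is an equality. For the argument to lose nothing there, (\ref{g upper}) and (\ref{g lower}) must be equalities at $x=0$ and $x=1$, and we need $P+Q=0$. For positive $g$ this gives $g(0)=1/k$, $g(1)=1$, $b=1+1/k$, and finally $1/k=2+k$.
\end{remark}

\section{Special Cases}\label{Special}

If $f(0)=0$, then (\ref{main ineq}) is an equality for $A=c>0$, $B=0$ and any $X\neq0$. So the constant $1$ cannot be lowered for any norm.

Since $f$ is concave and non-negative, $sf(c/s)\leq f(c)$ for $0<s\leq1$. Theorem \ref{Main} therefore gives the inequality stated in the abstract, and it determines the commutator modulus of continuity of $f$.

\begin{corollary}
Let $f\geq0$ be operator monotone on $[0,\infty)$ with $f(0)=0$, and let $\delta>0$. Then
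\[\sup\big\{\|f(A)X-Xf(B)\|:\ A,B\geq0,\ \|X\|\leq1,\ \|AX-XB\|\leq\delta\big\}=f(\delta).\]
\end{corollary}

Taking $f(x)=x^r$ gives the next result. For $r=1/2$ it proves Pedersen's conjecture and replaces the constant $1.00891$ of \cite{Herrera} by $1$.

\begin{corollary}
For $A,B\geq0$, $X\in\J$ and $0<r<1$,
\[\vertiii{A^rX-XB^r}\leq\vertiii{X}^{1-r}\,\vertiii{AX-XB}^r.\]
\end{corollary}

\begin{remark}
The case $r=1/2$ needs neither Loewner's theorem nor Lemma \ref{flow}. Suppose that $\vertiii{X}=1$ and that $\varphi$ is a norming functional for $K=A^{1/2}X-XB^{1/2}\neq0$. Proposition \ref{key} for $A^{1/2},B^{1/2}$ gives
\[\vertiii{K}^2\leq\varphi(A^{1/2}K+KB^{1/2})=\varphi(AX-XB)\leq\vertiii{AX-XB}.\]
\end{remark}

\begin{remark}
Bhatia and Kittaneh \cite{BK} proved $\vertiii{f(A)X-Xf(B)}\leq\frac54\vertiii{f(|AX-XB|)}$ for matrices with $\|X\|\leq1$. Theorem \ref{Main} removes the factor $\frac54$ for the operator norm. For other norms this is a different inequality from (\ref{C ineq}), and we make no claim about it.
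\end{remark}

\end{document}
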